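# A short proof of Kamimoto's Borel summation formula for the Szegő and Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamimoto represented the Szegő and Bergman kernels of the Christ–Geller domain $\{\operatorname{Im}z_2>(\operatorname{Re}z_1)^{2m}\}$ as Borel-type sums of Christ's singular solutions of $\bar\partial_bu=0$. We give a short proof of both formulas, with the same formula for the coefficients and a stronger bound. The inequality $|1+w|\ge 1+\operatorname{Re}w$, applied to a Hadamard product, replaces the asymptotic analysis in complex sectors. Euler's integral and Fubini's theorem replace the auxiliary large parameter and the analytic continuation in that parameter.

## 1. Introduction

### The setting

Fix an integer $m\ge2$. Put $n=2m$ and

$$\varphi(v)=\int_{-\infty}^{\infty}e^{2(vw-w^n)}\,dw .$$

By a theorem of Pólya [P], this even entire function has infinitely many zeros, all on the imaginary axis. They are simple [KKK]; the appendix recalls the short proof. Denote them by $\pm ia_j$, with $0<a_1<a_2<\cdots$.

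For $z=x+iy$ with $y\ne0$, $t\in\mathbb R$ and $\nu\ge0$, put

$$S_j^\nu(z,t)=\int_0^\infty e^{it\tau-x^n\tau+\operatorname{sgn}(y)\,ia_jz\tau^{1/n}}\,\tau^\nu\,d\tau .$$

These are Christ's non-analytic solutions [C] of $\bar\partial_bu=0$ on $M_m=\{\operatorname{Im}z_2=(\operatorname{Re}z_1)^{2m}\}$. Consider also the iterated integral

$$K_\nu(z,t)=\int_0^\infty e^{it\tau-x^n\tau}\left[\int_{-\infty}^{\infty}\frac{e^{vz\tau^{1/n}}}{\varphi(v)}\,dv\right]\tau^\nu\,d\tau. \tag{1}$$

Nagel's formula [N] says that the Szegő kernel of $M_m$ at $((z,t);(0,0))$ is a constant multiple of $K_{1/m}(z,t)$. Likewise, the Bergman kernel of the domain above $M_m$ at $((z,t+ix^{n});(0,0))$ is a constant multiple of $K_{1+1/m}(z,t)$; see [NRSW, §7]. These formulas are Kamimoto's starting point and ours.

### What was known

Christ and Geller [CG] proved that this Szegő kernel is not real analytic off the diagonal. Summing residues formally in (1) gives $2\pi i\sum_jS_j^\nu/\varphi'(ia_j)$, but this series diverges.

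Kamimoto [K1, Theorems 1.1 and 1.2 and Remark 1] showed that a Borel-type method sums it to the kernel. His result is the theorem below for $\nu=1/m$ and $\nu=1+1/m$, in the sectors $|\arg z\pm\frac\pi2|<\frac{\pi}{2(2m-1)}$, with the bound $|H|\le C(z)p^{-1/4}$ in place of (4). The journal version is [K2]. I know of no other proof. The numbering and the comparison below refer to [K1].

**Theorem.** *There are positive numbers $f(j)$ and an integer $j_0$, depending only on $m$, such that*

$$f(j)=j+j_0+O(1/j)$$

*and the following holds. Let $\nu\ge0$, $t\in\mathbb R$, $z\neq0$ and $|\arg z\pm\frac\pi2|\le\frac\pi6$. Then the series*

$$H(z,t;p)=\sum_{j=1}^\infty c_jS_j^\nu(z,t)\,p^{f(j)},\qquad c_j=\frac1{\varphi'(ia_j)\,\Gamma(f(j)+1)}, \tag{2}$$

*converges absolutely for every $p>0$, and*

$$K_\nu(z,t)=2\pi i\int_0^\infty e^{-p}H(z,t;p)\,dp, \tag{3}$$

$$|H(z,t;p)|\le C_{m,\nu}\,|y|^{-n(\nu+1)}\min(1,p^{-1/3}). \tag{4}$$

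Since $\frac{\pi}{2(2m-1)}\le\frac\pi6$ and $\min(1,p^{-1/3})\le p^{-1/4}$, this contains both of Kamimoto's theorems.

### What is new

The sectors no longer shrink as $m$ grows, the decay in $p$ is faster, and the dependence on $z$ is explicit. The main contribution, however, is the proof, which removes two parts of the original argument.

1. **No asymptotics in complex sectors.** The proof in [K1] rests on a two-term asymptotic formula for $\varphi$, uniform in a sector containing the zeros. That formula and the asymptotics of the zeros (Lemmas 3.1 and 3.2) are imported from a separate paper [K3]. We bound $|\varphi|$ from below by its values on the two axes, using two one-line inequalities. On the real axis the integrand of $\varphi$ is positive. On the imaginary axis we apply Laplace's method along a straight line.

2. **No auxiliary parameter.** In [K1] the kernel is deformed to a family $K_q$, expanded in residues for large $q$, Borel transformed, and continued analytically to $q=1$. A second contour argument bounds $H$ and so justifies the continuation. We insert
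$$1=\int_0^\infty e^{-p}\frac{p^{F}}{\Gamma(1+F)}\,dp\qquad(\operatorname{Re}F>-1) \tag{5}$$
into an integral over one fixed contour. This gives the series, the identity and the decay together.

We keep Kamimoto's variable $\zeta$, defined below, and his use of a Mellin–Barnes integral for $H$, an idea he credits to E. M. Wright. No lemma of [K1], [K2] or [K3] is used. Beyond the setting above, we need only textbook analysis: Hadamard's factorization, the residue theorem, Stirling's formula and Laplace's method.

### Notation

Both $K_\nu$ and $S_j^\nu$ are even in $z$. We therefore assume throughout that

$$y>0,\qquad y\ge\sqrt3\,|x|.$$

Put

$$\rho=\frac n{n-1}\le\frac43,\qquad \theta=\frac{\pi}{2(n-1)}\le\frac\pi6,\qquad b=(n-1)n^{-\rho},\qquad N=n(\nu+1).$$

Elementary calculus gives

$$\max_{w\in\mathbb R}\,(uw-w^n)=bu^\rho\qquad(u\ge0), \tag{6}$$

with the maximum at $w_u=(u/n)^{1/(n-1)}$. For $v\ne0$ in the closed upper half-plane, write

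$$r=|v|,\qquad \sigma=\frac{\operatorname{Im}v}{r},\qquad \zeta=\zeta(v)=\frac{2b\cos\theta}{\pi}\,(v/i)^\rho,$$

using the principal branch. The positive constants $c,C$ and the implied constants never depend on $z$ or $t$.

## 2. The main estimate

By (6), $|\varphi(v)|\le Ce^{b(2|v|)^\rho}$. Thus $\varphi$ is an entire function of $v^2$ of order less than $1$, and Hadamard's theorem gives

$$\varphi(v)=\varphi(0)\prod_{j\ge1}\left(1+v^2/a_j^2\right).$$

Apply $|1+w|\ge\bigl|1-|w|\bigr|$ and $|1+w|\ge1+\operatorname{Re}w$ to each factor. We get

$$|\varphi(v)|\ge|\varphi(ir)|,\qquad\text{and}\qquad |\varphi(v)|\ge\varphi\bigl(\sqrt{\operatorname{Re}v^2}\bigr)\quad\text{if }\operatorname{Re}v^2\ge0. \tag{7}$$

We use the second inequality in the double wedge

$$W=\{v:\ 0\le\sigma\le\sqrt3/4\}.$$

For $\operatorname{Im}v>0$ let

$$S(v)=\int_0^\infty e^{it\tau-x^n\tau+vz\tau^{1/n}}\tau^\nu\,d\tau ,$$

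so that $S(ia_j)=S_j^\nu(z,t)$. Let $S^*(v)$ be the integral of the modulus of this integrand.

**Lemma 1.** *The function $S$ is holomorphic for $\operatorname{Im}v>0$. Fix $h>0$. Then*

$$|\varphi(v)|\ge e^{br^\rho-2r}\qquad(v\in W,\ r\text{ large}), \tag{8}$$

$$S^*(v)\le y^{-N}e^{br^\rho+Cr}\qquad(\operatorname{Im}v\ge h), \tag{9}$$

$$S^*(v)/|\varphi(v)|\le y^{-N}e^{-br^\rho+Cr}\qquad(\operatorname{Im}v\ge h,\ v\in W). \tag{10}$$

*Proof.* For large $u>0$, integrating only over $[w_u-1,w_u]$ gives $\varphi(u)\ge e^{2bu^\rho-2u}$. In $W$ we have $\operatorname{Re}v^2=(1-2\sigma^2)r^2\ge\frac58r^2$. Since $\rho/2<1$, (7) gives

$$\log|\varphi(v)|\ge b(2-4\sigma^2)r^\rho-2r\qquad(v\in W,\ r\text{ large}). \tag{11}$$

This implies (8).

Now let $\operatorname{Im}v\ge h$, and write $s_+=\max(s,0)$. Since $y\ge\sqrt3|x|$,

$$\operatorname{Re}(vz)\le|x|r-y(\operatorname{Im}v-h)-hy\le U|x|-hy,\qquad U=(1-\sqrt3\sigma)_+\,r+\sqrt3h .$$

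By (6) with $w=|x|\tau^{1/n}$, the integrand of $S^*$ is at most $e^{bU^\rho}e^{-hy\tau^{1/n}}\tau^\nu$. As $h$ is arbitrary, $S$ is holomorphic. Integrating this bound gives

$$\log\bigl(y^NS^*(v)\bigr)\le bU^\rho+C\le b(1-\sqrt3\sigma)_+\,r^\rho+Cr. \tag{12}$$

This implies (9).

Finally, subtract (11) from (12). In $W$,

$$(1-\sqrt3\sigma)-(2-4\sigma^2)=-1-\sigma(\sqrt3-4\sigma)\le-1,$$

which proves (10) for large $r$. For bounded $r$, (10) follows from (9), because $\varphi$ has no zeros in $W$. ∎

## 3. The imaginary axis

The asymptotic behaviour of $\varphi$ on this axis is classical; see [B, K3]. We prove what we need. Put

$$\zeta_j=\zeta(ia_j),\qquad \beta=\frac{3m-2}{4m-2}\in\left[\tfrac23,\tfrac34\right).$$

**Lemma 2.**

(a) *There is an integer $j_0$ such that $\zeta_j=j+j_0+\beta+O(1/j)$.*

(b) *We have $|\varphi'(ia_j)|\ge e^{-Cj}$ for large $j$, and there are radii $R_k\to\infty$ with $|\varphi(iR_k)|\ge e^{-CR_k^\rho}$.*

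(c) *$\zeta_1>1/3$.*

The constant $\beta$ appears as $1/4$ in [K1, Lemma 3.2]. The computation below corrects that value, which does not enter the statement of the theorem.

*Proof.* For $s>0$, write $s=n\ell^{n-1}$ and $\lambda=2\ell^n$. Then $\zeta=\zeta(is)$ satisfies $\pi\zeta=(n-1)\lambda\cos\theta$. Rescaling $w$ gives

$$\varphi(is)=\ell\int_{\mathbb R}e^{-\lambda g(w)}\,dw,\qquad g(w)=w^n-inw.$$

Move the line of integration to $\operatorname{Im}w=\sin\theta$. Since $g(-\bar w)=\overline{g(w)}$,

$$\varphi(is)=2\ell\operatorname{Re}\int_Le^{-\lambda g(w)}\,dw,\qquad L=i\sin\theta+[0,\infty).$$

The point $w_0=e^{i\theta}$ lies inside $L$. It satisfies $g'(w_0)=0$, and $g''(w_0)=n(n-1)e^{i(n-2)\theta}$ has positive real part.

We check that $w_0$ is the only point where $\operatorname{Re}g$ attains its minimum on $L$. On the whole line, $\operatorname{Re}g=\operatorname{Re}w^n+n\sin\theta$, which tends to $+\infty$ at both ends. At a critical point of this function, $w^{n-1}$ is purely imaginary. Hence $\arg w$ is an odd multiple of $\theta$, and $\operatorname{Re}w^n=\pm|w|^{n-1}\sin\theta$. At $w_0$ and $-\bar w_0$ this equals $-\sin\theta$. Every other critical point has $|w|=\sin\theta/\sin(\arg w)<1$, and so gives a larger value.

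Laplace's method [O, Ch. 4, §7] therefore gives, for any polynomial $Q$ and as $\lambda\to+\infty$,

$$\int_LQ(w)\,e^{-\lambda(g(w)-g(w_0))}\,dw=\sqrt{\frac{2\pi}{\lambda g''(w_0)}}\,\bigl(Q(w_0)+O(1/\lambda)\bigr).$$

Let $I(\lambda)$ be this integral for $Q=1$. Taking $Q=g-g(w_0)$ shows that $I'/I=O(1/\lambda)$. Also $-\lambda g(w_0)=\pi\zeta(i-\tan\theta)$. Thus, for large $s$,

$$\varphi(is)=A\cos\Theta,\qquad A=2\ell|I|e^{-\pi\zeta\tan\theta}\ge e^{-C\zeta},$$

where

$$\Theta=\pi\zeta+\arg I=\pi\zeta-(m-1)\theta+O(1/\zeta),\qquad \frac{d\Theta}{d\zeta}=\pi+O(1/\zeta).$$

So $\Theta$ is eventually strictly increasing, and the large zeros are its successive passages through $\frac\pi2+\pi\mathbb Z$. Since $\frac\pi2+(m-1)\theta=\pi\beta$, this proves (a).

At a large zero, $|\varphi'(is)|=A\,d\Theta/ds\ge e^{-C\zeta}$. At the points $s=R_k$ where $\Theta=k\pi$, we have $|\varphi(is)|=A$. This proves (b).

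For (c), put $u=2^{1/\rho}s$. Then $\varphi(is)$ is a positive multiple of

$$\int_0^\infty e^{-w^n}\cos(uw)\,dw\ \ge\ \Gamma\left(1+\tfrac1n\right)-\frac{u^2}{6}\,\Gamma\left(1+\tfrac3n\right),$$

where we used $\cos X\ge1-X^2/2$. Since $0.88<\Gamma\le1$ on $[1,2]$, the right side is positive for $0\le u\le9/4$. Hence $2^{1/\rho}a_1>9/4$. By (6) with $w=1$,

$$\zeta_1=\frac{\cos\theta}{\pi}\,b\,(2^{1/\rho}a_1)^\rho>\frac{\sqrt3}{2\pi}\left(\frac94-1\right)>\frac13 .\qquad∎$$

## 4. Proof of the theorem

### The exponents

By Lemma 2(c) we can fix $\varepsilon\in(0,\frac13)$ so small that $\delta=\frac13+\varepsilon$ satisfies $\delta<(1-\varepsilon)\zeta_1$. Define

$$F(v)=\zeta-\beta+\frac{\beta-\delta}{1+\varepsilon\zeta}=\zeta-\frac{\delta+\beta\varepsilon\zeta}{1+\varepsilon\zeta},\qquad f(j)=F(ia_j).$$

The first expression and Lemma 2(a) give $f(j)=j+j_0+O(1/j)$. The second gives $f(j)\ge(1-\varepsilon)\zeta_j-\delta>0$ for every $j$.

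### The contour

Let

$$\Omega=\{v:\ \operatorname{Im}v>0,\ \operatorname{Re}\zeta(v)\ge\varepsilon\},$$

and let $\gamma$ be its boundary, oriented from left to right. The map $\zeta$ takes $\Omega$ bijectively onto a closed half-plane and $\gamma$ onto a vertical line, with $|dv|\le C|d\zeta|$. All the points $ia_j$ lie in the interior of $\Omega$.

The region $\Omega$ stays away from $0$ and lies in the sector

$$\{\operatorname{Re}\zeta>0\}=\{\sigma>\sin\tfrac{\pi}{2n}\}.$$

Hence $\operatorname{Im}v\ge h$ on $\Omega$ for some $h>0$, and Lemma 1 applies there. Since $\sin\frac\pi{2n}<\frac\pi8<\frac{\sqrt3}4$, we also have

$$\operatorname{Re}\zeta\ge cr^\rho\qquad(\operatorname{Im}v>0,\ v\notin W). \tag{13}$$

In particular, outside a bounded set, both $\gamma$ and the region between $\mathbb R$ and $\gamma$ lie in $W$.

On $\Omega$ we have $0<\operatorname{Re}\frac1{1+\varepsilon\zeta}\le1$. Since $\delta<\beta<\frac34$, it follows that

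$$\operatorname{Re}F>-\tfrac34\ \text{ on }\Omega,\qquad \operatorname{Re}F\le-\tfrac13\ \text{ on }\gamma. \tag{14}$$

### The integrand

For $p>0$ put

$$G_p(v)=\frac{S(v)}{\varphi(v)}\cdot\frac{p^{F(v)}}{\Gamma(1+F(v))}.$$

Stirling's formula gives, for large $w$ with $\operatorname{Re}w>0$,

$$-\log|\Gamma(w)|\le\frac\pi2|w|-\operatorname{Re}w\,\log\frac{|w|}e+O(\log|w|).$$

On $\Omega$ we have $1+F=\zeta+O(1)$ and $\frac\pi2|\zeta|=br^\rho\cos\theta$. So for fixed $p$ and large $v\in\Omega$,

$$\log\left|\frac{p^F}{\Gamma(1+F)}\right|\le br^\rho\cos\theta-\operatorname{Re}\zeta\,\log\frac{|\zeta|}{ep}+O_p(\log r). \tag{15}$$

The middle term is eventually negative. Combining (15) with (10), we get

$$|G_p(v)|\le y^{-N}\exp\bigl(-b(1-\cos\theta)r^\rho+O_p(r)\bigr)\qquad(v\in\Omega\cap W). \tag{16}$$

### Step 1: move to $\gamma$

The function $\varphi$ has no zeros between $\mathbb R$ and $\gamma$. By (8) and Cauchy's theorem, for each fixed $\tau$ we may replace $\mathbb R$ by $\gamma$ in the inner integral of (1). By (9) and (10), $S^*/|\varphi|$ is integrable on $\gamma$. Fubini's theorem shows that (1) converges and that

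$$K_\nu(z,t)=\int_\gamma\frac{S(v)}{\varphi(v)}\,dv. \tag{17}$$

### Step 2: insert Euler's integral

Use (16) on the tails of $\gamma$ and (9) on the remaining compact arc. This gives $\int_\gamma|G_1|\,|dv|\le Cy^{-N}$. Since $|G_p|=p^{\operatorname{Re}F}|G_1|$, (14) yields

$$\int_\gamma|G_p|\,|dv|\le Cy^{-N}\max\bigl(p^{-3/4},p^{-1/3}\bigr), \tag{18}$$

with $C$ independent of $p$. The right side is integrable against $e^{-p}\,dp$. We may therefore insert (5) into (17) and apply Fubini's theorem:

$$K_\nu(z,t)=\int_0^\infty e^{-p}\left[\int_\gamma G_p(v)\,dv\right]dp. \tag{19}$$

### Step 3: sum the residues

Directly from the definition,

$$|S_j^\nu(z,t)|\le\int_0^\infty e^{-a_1y\tau^{1/n}}\tau^\nu\,d\tau=Cy^{-N}.$$

By Lemma 2(b), $|c_j|\le e^{Cj}/\Gamma(f(j)+1)$ for large $j$, and $f(j)=j+O(1)$. Hence (2) converges absolutely for every $p>0$. Since every $f(j)$ is positive, $|H|\le Cy^{-N}$ for $p\le1$.

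Now fix $p$ and close $\gamma$ by the arcs $\Omega\cap\{|v|=R_k\}$, with $R_k$ as in Lemma 2(b). The integral over the part of the arc in $W$ tends to $0$ by (16).

On the rest of the arc, (9), the first inequality in (7) and Lemma 2(b) give $|S/\varphi|\le y^{-N}e^{CR_k^\rho}$. By (13) and (15), on this part

$$|G_p|\le y^{-N}\exp\bigl(-cR_k^\rho\log R_k+O_p(R_k^\rho)\bigr).$$

So its contribution also tends to $0$.

The only singularities of $G_p$ in $\Omega$ are at the points $ia_j$, where the residues are $c_jS_j^\nu(z,t)p^{f(j)}$. Therefore

$$\int_\gamma G_p(v)\,dv=2\pi i\,H(z,t;p).$$

Now (19) is the identity (3), and (18) gives (4) in the remaining range $p\ge1$. ∎

**Remark.** If only the identity (3) is wanted, $j_0$ can be removed. Take $F=\zeta-\beta-j_0$, and define $\Omega$ by $\operatorname{Re}\zeta\ge\xi$, where $\xi>|j_0|+1$ is different from every $\zeta_j$. Step 1 then picks up the finitely many residues with $\zeta_j<\xi$. Multiply the $j$th of these by $1=\int_0^\infty e^{-p}p^j\,dp/j!$. On the new contour $\operatorname{Re}F$ is a positive constant, so Steps 2 and 3 apply with a positive power of $p$ in (18). This gives (3) with positive exponents $f(j)=j+O(1/j)$ and with $H$ of at most polynomial growth. We do not address Kamimoto's further conjecture that one can take $f(j)=j$ exactly.

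## Appendix: the zeros are simple

This fact is due to Kamimoto, Ki and Kim [KKK]. We recall the argument for completeness.

Let $E$ be a real entire function of order less than $2$ with infinitely many zeros $s_k$, all real and listed with multiplicity. By Hadamard's theorem, away from the zeros,

$$\operatorname{Im}\frac{E'}{E}(s)=-\operatorname{Im}s\sum_k\frac1{|s-s_k|^{2}},\qquad \left(\frac{E'}{E}\right)'(s)=-\sum_k\frac1{(s-s_k)^{2}}.$$

The first identity and Rolle's theorem show that $E'$ satisfies the same hypotheses as $E$. The second shows that every multiple zero of $E'$ is a zero of $E$. Both conclusions therefore apply to $\psi(s)=\varphi(is)$ and to all its derivatives.

Integrating $\frac{d}{dw}e^{2(vw-w^n)}$ over $\mathbb R$ gives

$$n\,\varphi^{(n-1)}(v)=2^{n-1}v\,\varphi(v).$$

Suppose that $a_j$ is a zero of $\psi$ of order $\mu\ge2$. By this equation, it is a zero of $\psi^{(n-1)}$ of order $\mu$. Descending one derivative at a time, it is a zero of $\psi$ of order $\mu+n-1$, a contradiction. ∎
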